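# A short proof of the cross-quantilogram limit theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han, Linton, Oka and Whang proved that the cross-quantilogram of two strongly mixing series, computed from estimated regression quantiles, converges weakly to a Gaussian process indexed by the quantile levels. We give a short proof under weaker hypotheses. Starting from the covariance inequality and the scalar central limit theorem, it needs one fourth-moment bound and one two-dimensional maximal inequality, whatever the number of regressors. The same argument applies to the stationary bootstrap.

## 1. Introduction

**Known results.** Linton and Whang (2007) introduced the quantilogram. Theorem 1 of Han, Linton, Oka and Whang (2016), henceforth HLOW, gives the limit law for two series and estimated conditional quantiles, uniformly in the quantile levels. Theirs is the only proof I know at this generality. It passes through:

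- a moment inequality of order at least six (their Lemma A1);
- two equicontinuity statements (Proposition A1);
- two further approximations, uniform in the quantile levels and a local regression parameter (Proposition A3);
- a uniform Bahadur representation (Proposition A4);
- a separate argument, adapted from Arcones, for sums of estimated quantile hits (in Proposition A5).

The proofs of the first four items are deferred to a supplement. The comparison here is with the chain of statements in the paper's appendix. Their bootstrap theorem repeats the chain after two more moment inequalities, one based on stopped random walks.

Other available routes have different scope. Without regressors, one can use the Donsker theorem of Rio (2000) and empirical copula theory, under much weaker mixing (see Bücher and Kojadinovic, 2016). The bracketing theorems of Andrews and Pollard (1994) and Mohr (2017), applied directly to the class indexed by the regression coefficients, need mixing rates that increase with the number of regressors. Hagemann (2012) gives a short equicontinuity argument under a geometric coupling condition. Chen et al. (2026) treat the quantile regression process under geometric β-mixing and take the Bahadur representation as an assumption.

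**What is new.** We replace the chain above by three short lemmas, proved in full. There are three simplifications.

1. A shift of the threshold is absorbed into the conditional rank. The perturbed process is then a weighted bivariate empirical distribution function, like the unperturbed one. One maximal inequality serves for all four statements in Propositions A1 and A3.
2. Dyadic rectangles of a given shape are disjoint, so their fourth moments can simply be added. No moment inequality of higher order is needed.
3. The linearization holds however ties are resolved. It therefore gives the rate of the estimator, its Bahadur representation and the sums of estimated hits together. Ties never have to be counted.

The proof also gives more. If the mixing coefficients satisfy $\alpha_j\asymp j^{-a}$, HLOW need $a>35$ and we need $a>9$. Their bootstrap limit, Theorem 2(a), follows without a new maximal inequality and for a wider range of block lengths.

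**Credit.** The individual devices are classical. Cutting a mixed moment at its largest gap appears in Billingsley (1968), and fourth moments of rectangular increments in Bickel and Wichura (1971). Treating one shift at a time and then using monotonicity is Koul's method (Koul, 1992; Koul and Ossiander, 1994). The argument along rays goes back to Jurečková (1977). Our fractional hits at the estimator correspond to the rank scores of Gutenbrunner and Jurečková (1992). The view of block resampling as random weighting appears in Bühlmann (1993).

## 2. The theorem

Let $Z_t=(y_{1t},x_{1t},y_{2t},x_{2t})$, $t\in\mathbb Z$, be strictly stationary with strong mixing coefficients $\alpha_j$, where $y_{it}\in\mathbb R$ and $x_{it}\in\mathbb R^{d_i}$. Let $\mathcal T=\mathcal T_1\times\mathcal T_2$ with $\mathcal T_i=[\underline\tau_i,\overline\tau_i]\subset(0,1)$.

Write $F_i(\cdot\mid x_{it})$ for the conditional distribution function of $y_{it}$. As in HLOW, its quantiles are linear, $q_{it}(\tau_i)=x_{it}^\top\beta_i(\tau_i)$ for $\tau_i\in\mathcal T_i$, and $x_{it}$ includes a constant term. Let $\hat\beta_i(\tau_i)$ be any minimizer of
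$$b\mapsto\sum_{t=1}^T\varrho_{\tau_i}(y_{it}-x_{it}^\top b),\qquad \varrho_a(u)=u(a-1[u<0]).$$
Suppressing the dependence on $\tau$, put
$$I_{it}=1[y_{it}\le q_{it}(\tau_i)],\qquad \hat I_{it}=1[y_{it}<x_{it}^\top\hat\beta_i(\tau_i)],\qquad \kappa=\sqrt{\tau_1(1-\tau_1)\tau_2(1-\tau_2)}.$$
The cross-quantilogram is $\rho_\tau(k)=(EI_{1t}I_{2,t-k}-\tau_1\tau_2)/\kappa$. Its estimator is
$$\hat\rho_\tau(k)=\frac{\sum(\hat I_{1t}-\tau_1)(\hat I_{2,t-k}-\tau_2)}{\sqrt{\sum(\hat I_{1t}-\tau_1)^2\,\sum(\hat I_{2,t-k}-\tau_2)^2}},\tag{1}$$
with sums over $k<t\le T$.

Fix $p\ge1$. We assume the following, for some positive constants $\eta,c,C$.

**(H1)** $\sum_{j\ge0}(j+1)^2\alpha_j^{1/3}<\infty$, $E|x_{it}|^6<\infty$, and $Ex_{it}x_{it}^\top$ is positive definite.

**(H2)** Almost surely, on $N_{it}=[q_{it}(\underline\tau_i)-\eta,\ q_{it}(\overline\tau_i)+\eta]$, the function $F_i(\cdot\mid x_{it})$ has a continuous derivative $f_i(\cdot\mid x_{it})$ with values in $[c,C]$.

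**(H3)** For $1\le k\le p$, let $F^{(k)}$ be the conditional distribution function of $(y_{1t},y_{2,t-k})$ given $(x_{1t},x_{2,t-k})$. Almost surely, on $N_{1t}\times N_{2,t-k}$, it has continuous partial derivatives bounded by $C$.

These follow from HLOW's assumptions A1–A5:

- A1 requires $\sum(j+1)^{2s-2}\alpha_j^{\nu/(2s+\nu)}<\infty$ and $E|x_{it}|^{2s+\nu}<\infty$ for some $s\ge3$ and $0<\nu<1$. Since $\nu/(2s+\nu)<1/3$, this gives the first two parts of (H1). The third is A5(a), by the ergodic theorem.
- A2 says that $f_i$ is continuous and lies between positive constants $c_1$ and $c_2$ at the points $q_{it}(\tau_i)$. Then $q_{it}$ is continuous on $\mathcal T_i$, so these points fill an interval. By A3, $f_i$ changes by less than $c_1/2$ within some fixed distance of each such point. This gives (H2).
- (H3) is the differentiability clause of A4. We do not need the bounded joint density that A4 also assumes.

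Define
$$D_i=E\big[f_i(q_{it}(\tau_i)\mid x_{it})\,x_{it}x_{it}^\top\big],\qquad g_1=E[\partial_1F^{(k)}\,x_{1t}],\qquad g_2=E[\partial_2F^{(k)}\,x_{2,t-k}],$$
with the partial derivatives evaluated at $(q_{1t}(\tau_1),q_{2,t-k}(\tau_2))$. By the ergodic theorem and dominated convergence, $D_i$ and $(g_1,g_2)$ are HLOW's $D_i(\tau_i)$ and $\nabla G^{(k)}(\tau)$. Put
$$\lambda_{\tau,k}=\frac1\kappa\begin{pmatrix}1\\-D_1^{-1}g_1\\-D_2^{-1}g_2\end{pmatrix},\qquad
\xi_{t,k}(\tau)=\begin{pmatrix}I_{1t}I_{2,t-k}\\x_{1t}(I_{1t}-\tau_1)\\x_{2,t-k}(I_{2,t-k}-\tau_2)\end{pmatrix}.$$

**Theorem 1.** *Under (H1)–(H3), for $1\le k\le p$ and uniformly in $\tau\in\mathcal T$,*
$$\sqrt T\big(\hat\rho_\tau(k)-\rho_\tau(k)\big)=\lambda_{\tau,k}^\top\frac1{\sqrt T}\sum_{t=1}^T\big(\xi_{t,k}(\tau)-E\xi_{t,k}(\tau)\big)+o_p(1).\tag{2}$$
*Moreover, in $(\ell^\infty(\mathcal T))^p$,*
$$\sqrt T\big(\hat\rho_\tau(k)-\rho_\tau(k)\big)_{k\le p}\ \Rightarrow\ Y(\tau):=\big(\lambda_{\tau,k}^\top\mathbb B_k(\tau)\big)_{k\le p},$$
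*where $(\mathbb B_k)_{k\le p}$ is a centered Gaussian process with continuous paths and*
$$E\,\mathbb B_k(\tau)\mathbb B_{k'}(\tau')^\top=\sum_{l\in\mathbb Z}\operatorname{cov}\big(\xi_{l,k}(\tau),\xi_{0,k'}(\tau')\big).$$

The limit $Y$ is HLOW's $\Lambda^{(p)}_\tau\mathbb B^{(p)}(\tau)$. They date the last block of $\xi_{t,k}$ at $t$ rather than $t-k$, which does not change the sum over $l$. Their printed statement omits the constant term and the centering of the hits in $\xi$, although their proof uses both. Section 6 shows that both are necessary, and gives the correct expansion when there is no constant term.

### Conventions and tools

Probabilities and expectations are outer ones where necessary. The constant $C$ may change from line to line, but never depends on $T$ or $\tau$.

Call a sequence of processes $X_T$ on $\mathcal T$ *equicontinuous* if, for every $\epsilon>0$,
$$\lim_{r\downarrow0}\limsup_{T\to\infty}P\Big(\sup_{|\tau-\tau'|_\infty\le r}|X_T(\tau)-X_T(\tau')|>\epsilon\Big)=0.$$
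Taking a finite net shows that an equicontinuous sequence which is $o_p(1)$, or $O_p(1)$, at each point is so uniformly.

We use three textbook facts.

**(T1)** (Davydov, 1968.) If $\alpha$ is the mixing coefficient between $\sigma(U)$ and $\sigma(U')$, and $1/r_1+1/r_2=2/3$, then $|\operatorname{cov}(U,U')|\le C\alpha^{1/3}\|U\|_{r_1}\|U'\|_{r_2}$.

**(T2)** (Ibragimov, 1962.) Let $h_t$ be a real stationary sequence with $E|h_t|^3<\infty$ and $\sum\alpha_j^{1/3}<\infty$. Then $\sigma_h^2=\sum_l\operatorname{cov}(h_l,h_0)$ converges absolutely, and $T^{-1/2}\sum_{t=1}^T(h_t-Eh_t)\Rightarrow N(0,\sigma_h^2)$. The value $\sigma_h=0$ is allowed.

**(T3)** (van der Vaart and Wellner, 1996, §1.5.) Equicontinuity and convergence of the finite-dimensional laws imply weak convergence in $\ell^\infty(\mathcal T)$ to a process with continuous paths. The same holds for vector processes.

## 3. Three lemmas

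For $h_t=h(Z_{t-p},\dots,Z_t)$, write
$$\bar h_t=h_t-Eh_t,\qquad \mathbb P_Th=\frac1T\sum_{t=1}^Th_t,\qquad \mathbb G_Th=\sqrt T(\mathbb P_Th-Eh).$$

**Lemma 1.** *For real $h$ with $\|h\|_6<\infty$, and with $C$ independent of $h$,*
$$E(\mathbb G_Th)^4\le\frac1{T^2}\sum_{t_1,\dots,t_4=1}^T|E\bar h_{t_1}\bar h_{t_2}\bar h_{t_3}\bar h_{t_4}|\le C\big(\|h\|_3^4+T^{-1}\|h\|_6^4\big).$$

*Proof.* Put $a_j=\alpha_{j-p}^{1/3}$ for $j>p$ and $a_j=1$ otherwise, so that $\sum(j+1)^2a_j<\infty$. At the cost of a factor 24, assume $t_1\le\dots\le t_4$. Let $j$ be the largest gap between consecutive indices. Cut the product there and apply (T1) with exponents $(6,2)$, $(3,3)$ or $(2,6)$. Since single factors have mean zero, Hölder's inequality gives
$$|E\bar h_{t_1}\bar h_{t_2}\bar h_{t_3}\bar h_{t_4}|\le|E\bar h_{t_1}\bar h_{t_2}|\,|E\bar h_{t_3}\bar h_{t_4}|+Ca_j\|h\|_6^4.$$
By (T1), $|E\bar h_{t_1}\bar h_{t_2}|\le Ca_{t_2-t_1}\|h\|_3^2$, so the first terms sum to at most $CT^2\|h\|_3^4$. At most $3T(j+1)^2$ ordered quadruples have largest gap $j$, so the second terms sum to at most $CT\|h\|_6^4$. ∎

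Now fix $k$ and drop the time index. Thus $(y_1,x_1,y_2,x_2)$ stands for $(y_{1t},x_{1t},y_{2,t-k},x_{2,t-k})$, and similarly for $I_i$, $N_i$ and $q(\tau)=(q_1(\tau_1),q_2(\tau_2))$. By (H2), for $\tau_i,\tau_i'\in\mathcal T_i$ and all real $z$,
$$z\le q_i(\tau_i)\iff F_i(z\mid x_i)\le\tau_i,\qquad |q_i(\tau_i)-q_i(\tau_i')|\le|\tau_i-\tau_i'|/c.\tag{3}$$
Also $D_i\succeq c\,Ex_ix_i^\top$, so the eigenvalues of $D_i$ are at least some $c_0>0$. By dominated convergence, $D_i$, $g_i$ and $\lambda_{\tau,k}$ are continuous in $\tau$.

A *kernel* is a random function of $u\in\mathbb R^2$ of one of the forms
$$K(u)=1[y_1\le u_1,\ y_2\le u_2]\qquad\text{or}\qquad K(u)=w(x_i)\,1[y_i\le u_i],$$
where $w$ is measurable and $0\le w(x)\le1+|x|$. In the first case put $w=1$.

**Lemma 2.** *Let $K$ be a kernel. Let $\delta=(\delta_1(x_1),\delta_2(x_2))$, where the $\delta_i$ are nonrandom measurable functions that may depend on $T$ and satisfy $|\delta_i|\le\eta$. Then $X_T(\tau)=\mathbb G_TK(q(\tau)+\delta)$ is equicontinuous.*

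*Proof.* **Ranks.** Put $V_i=F_i(y_i-\delta_i\mid x_i)$ if $K$ involves $y_i$, and $V_i=0$ otherwise. By (3),
$$K(q(\tau)+\delta)=w\,1[V_1\le\tau_1,\ V_2\le\tau_2].$$
Let $\tau_i<\tau_i'$ lie in $\mathcal T_i$. If $K$ involves $y_i$, then $w$ is a function of $x_i$, and (H2) and (3) give
$$P(\tau_i<V_i\le\tau_i'\mid x_i)=F_i(q_i(\tau_i')+\delta_i\mid x_i)-F_i(q_i(\tau_i)+\delta_i\mid x_i)\le C(\tau_i'-\tau_i).$$
Otherwise the event is empty. In either case,
$$E\big[(w+w^3)\,1[\tau_i<V_i\le\tau_i']\big]\le C(\tau_i'-\tau_i).\tag{4}$$
After an increasing affine change of each coordinate, we may assume $\mathcal T=[0,1]^2$.

**Rectangles.** For $a\ge1$, the intervals of level $a$ are $((j-1)2^{-a},j2^{-a}]$, $1\le j\le2^a$. The intervals of level 0 are $(-\infty,0]$ and $(0,1]$. Let $R$ range over products of an interval of level $a$ and one of level $b$. Write $1_R=1[V\in R]$ and $\Delta_{ab}=\max_R|\mathbb G_T(w1_R)|$.

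Suppose that $\ell=\max(a,b)$ satisfies $2\le2^\ell\le T$. The rectangles $R$ are disjoint, there are at most $4^\ell$ of them, and each has $Ew^31_R\le C2^{-\ell}$ by (4). Lemma 1 and Hölder's inequality give
$$\begin{aligned}E\Delta_{ab}^4&\le C\sum_R(Ew^31_R)^{4/3}+\frac CT\sum_R(Ew^61_R)^{2/3}\\&\le C2^{-\ell/3}Ew^3+\frac CT\,4^{\ell/3}(Ew^6)^{2/3}\ \le\ C2^{-\ell/3}.\end{aligned}\tag{5}$$

**Grid points.** Let $L=\lfloor\log_2T\rfloor$ and $1\le m\le L-2$. Take $\tau,\tau'$ on the grid of mesh $2^{-L}$, with $|\tau-\tau'|_\infty\le2^{-m}$. Changing one coordinate at a time writes $X_T(\tau)-X_T(\tau')$ as a sum of two terms $\pm\mathbb G_T(w1_S)$. Each $S$ is the product of a half-line and an interval of length at most $2^{-m}$.

Each side of $S$ is a disjoint union of intervals of levels at most $L$, with at most two of each level: take the maximal ones it contains. The short side uses only levels at least $m$. Hence
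$$|X_T(\tau)-X_T(\tau')|\le\Gamma_m:=8\sum_{m\le\max(a,b)\le L}\Delta_{ab}.$$

**Other points.** Let $\tau^-\le\tau\le\tau^+$ be the lower and upper corners of a grid cell containing $\tau$. The function $\tau\mapsto\mathbb P_T(w1[V\le\tau])$ is nondecreasing, and its mean is Lipschitz by (4). Therefore
$$X_T(\tau^-)-CT^{-1/2}\le X_T(\tau)\le X_T(\tau^+)+CT^{-1/2}.$$
If $|\tau-\tau'|_\infty\le2^{-m-1}$, the corners of their cells are within $2^{-m}$ of each other. So, by (5),
$$E\sup_{|\tau-\tau'|_\infty\le2^{-m-1}}|X_T(\tau)-X_T(\tau')|\le E\Gamma_m+\frac C{\sqrt T}\le C\sum_{\ell\ge m}\ell\,2^{-\ell/12}+\frac C{\sqrt T}.$$
Let $T\to\infty$ and then $m\to\infty$. ∎

Given $\tau_i$ and $v_i\in\mathbb R^{d_i}$, a *hit at $v_i$* is any number $J_i$, chosen separately for each observation, such that
$$1\big[y_i<q_i(\tau_i)+x_i^\top v_i/\sqrt T\big]\le J_i\le1\big[y_i\le q_i(\tau_i)+x_i^\top v_i/\sqrt T\big].$$

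**Lemma 3.** *Fix $M<\infty$ and a measurable $w$ with $|w(x)|\le1+|x|$. Uniformly in $\tau\in\mathcal T$, in $|v_1|,|v_2|\le M$, and in all choices of hits $J_i$ at $v_i$,*
$$\sqrt T\,\mathbb P_T(J_1J_2-I_1I_2)=g_1^\top v_1+g_2^\top v_2+o_p(1),\tag{6}$$
$$\sqrt T\,\mathbb P_T\big[w(x_i)(J_i-I_i)\big]=E\big[w(x_i)f_i(q_i(\tau_i)\mid x_i)\,x_i^\top\big]v_i+o_p(1).\tag{7}$$

*Proof.* By taking positive and negative parts, assume $w\ge0$. Let $K$ be the kernel corresponding to (6) or (7). Let $H(u)$ be $F^{(k)}(u\mid x_1,x_2)$ or $w(x_i)F_i(u_i\mid x_i)$, respectively. Write $q=q(\tau)$.

**One shift.** Fix a measurable $\sigma=(\sigma_1(x_1),\sigma_2(x_2))$ with $|\sigma_i(x)|\le C(1+|x|)$. We claim that, uniformly in $\tau$,
$$\sqrt T\,\mathbb P_T\big[K(q+\sigma/\sqrt T)-K(q)\big]=E\big[\nabla H(q)^\top\sigma\big]+o_p(1).\tag{8}$$
Put $\delta_i=T^{-1/2}\sigma_i\,1[|\sigma_i|\le\eta\sqrt T]$. Since $E|\sigma|^6<\infty$, with probability $1-O(T^{-2})$ we have $\delta=\sigma/\sqrt T$ at all $T$ observations. The left side of (8) then equals
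$$\mathbb G_T\big[K(q+\delta)-K(q)\big]+\sqrt T\,E\big[H(q+\delta)-H(q)\big].$$

The first term is equicontinuous, by Lemma 2 with the shifts $\delta$ and $0$. For fixed $\tau$, dominated convergence gives $\|K(q+\delta)-K(q)\|_6\to0$, because $P(y_i=q_i(\tau_i))=0$. By Lemma 1 the first term is $o_p(1)$ at each $\tau$, and hence uniformly.

For the second term, $\nabla H$ is almost surely uniformly continuous on the compact set $N_1\times N_2$. By the mean value theorem,
$$\sup_\tau\big|\sqrt T\{H(q+\delta)-H(q)\}-\nabla H(q)^\top\sigma\big|$$
tends to zero almost surely and is at most $C(1+|x_1|+|x_2|)^2$. Dominated convergence proves (8).

**All shifts.** Fix $\epsilon>0$. Choose a finite set of points $v'$ such that every admissible $v$ satisfies $|v_i-v_i'|\le\epsilon$, $i=1,2$, for one of them. Put $\sigma_i^\pm=x_i^\top v_i'\pm\epsilon(1+|x_i|)$. Then
$$\sigma_i^-<x_i^\top v_i<\sigma_i^+.$$
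These inequalities are strict. So, for every choice of hits, $J_1J_2$ or $wJ_i$ lies between $K(q+\sigma^-/\sqrt T)$ and $K(q+\sigma^+/\sqrt T)$.

Apply (8) to the finitely many $\sigma^\pm$. Each $E[\nabla H(q)^\top\sigma^\pm]$ is within $C\epsilon$ of $\sum_iE[\partial_iH(q)\,x_i^\top]v_i$, which is the linear term in (6) or (7). Here $C$ does not depend on $\epsilon$, and $\epsilon$ is arbitrary. ∎

## 4. Proof of Theorem 1

By Lemma 2 with $\delta=0$, the process $\mathbb G_T\xi_k(\tau)$ is equicontinuous. For its last two blocks, split each coordinate of $x_i$ into positive and negative parts, and note that $\mathbb G_Tx_i=O_p(1)$. By Lemma 1 the process is $O_p(1)$ at each point, hence uniformly. All $o_p$ and $O_p$ terms below are uniform in $\tau$.

Let $W_i=\mathbb G_T[x_i(I_i-\tau_i)]$. Since $Ex_i(I_i-\tau_i)=0$, applying (7) to the coordinates of $x_i$ gives, uniformly over $|v_i|\le M$ and hits at $v_i$,
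$$\sqrt T\,\mathbb P_T[x_i(J_i-\tau_i)]=W_i+D_iv_i+o_p(1).\tag{9}$$

**The estimator.** Put $\hat v_i=\sqrt T(\hat\beta_i(\tau_i)-\beta_i(\tau_i))$. Zero is a subgradient of the convex objective at its minimizer. This says exactly that there are hits $\hat J_{it}$ at $\hat v_i$ with $\sum_{t=1}^Tx_{it}(\hat J_{it}-\tau_i)=0$. Choose any hits for $t\le0$. Lagging the second series changes at most $2k$ terms, each bounded by $|x_{2t}|$. Hence
$$\sqrt T\,\mathbb P_T[x_i(\hat J_i-\tau_i)]=o_p(1).\tag{10}$$

Fix $M$, and suppose that $|\hat v_i|>M$ at some $\tau_i$. Let $v_i=M\hat v_i/|\hat v_i|$ and let $J_i$ be hits at $v_i$. Hits increase with the threshold, so $(x_i^\top v_i)(\hat J_i-J_i)\ge0$ at every observation. Averaging and using (9) and (10), we get
$$c_0M^2\le v_i^\top D_iv_i\le M\big(\sup_{\tau_i}|W_i|+o_p(1)\big).$$
Thus $P(\sup|\hat v_i|>M)\le P(\sup|W_i|\ge c_0M-1)+o(1)$, and so $\hat v_i=O_p(1)$.

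We may therefore use Lemma 3 and (9) at $\hat v_i$. Both $\hat J_i$ and $\hat I_i$ are hits there. Using (9) first with $\hat J_i$ and then with $\hat I_i$ gives
$$\hat v_i=-D_i^{-1}W_i+o_p(1),\qquad \sqrt T\,\mathbb P_T[x_i(\hat I_i-\tau_i)]=o_p(1).\tag{11}$$

**The ratio.** Put $e_i=\sqrt T(\mathbb P_T\hat I_i-\tau_i)$. Since $\hat I_i^2=\hat I_i$,
$$\begin{aligned}\mathbb P_T[(\hat I_1-\tau_1)(\hat I_2-\tau_2)]&=\mathbb P_T(\hat I_1\hat I_2)-\tau_1\tau_2-(\tau_2e_1+\tau_1e_2)/\sqrt T,\\ \mathbb P_T[(\hat I_i-\tau_i)^2]&=\tau_i(1-\tau_i)+(1-2\tau_i)e_i/\sqrt T.\end{aligned}\tag{12}$$
The sums in (1), divided by $T$, differ from these averages by at most $k/T$. Because $x_i$ includes a constant, (11) gives $e_i=o_p(1)$. So, by (6) and (11),
$$\begin{aligned}\kappa\sqrt T\big(\hat\rho_\tau(k)-\rho_\tau(k)\big)&=\sqrt T\big(\mathbb P_T(\hat I_1\hat I_2)-EI_1I_2\big)+o_p(1)\\&=\mathbb G_T(I_1I_2)-g_1^\top D_1^{-1}W_1-g_2^\top D_2^{-1}W_2+o_p(1).\end{aligned}$$
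This is (2).

**The limit.** By (T2) and the Cramér–Wold device, the finite-dimensional laws of $(\mathbb G_T\xi_k)_{k\le p}$ converge to those of $(\mathbb B_k)_{k\le p}$. By (T3) the processes converge weakly. Multiplication by the bounded functions $\lambda_{\tau,k}^\top$ is continuous in the uniform norm, so (2) completes the proof. ∎

## 5. The stationary bootstrap

Let $n=T-p$ and place the indices $p+1,\dots,T$ on a circle. Independently of the data, concatenate arcs with independent uniform starting points and independent geometric lengths of mean $1/\gamma$. Cut the last arc so that the total length is $n$.

For each $k$, compute $\hat\rho^*_\tau(k)$, including the two regressions, from the vectors $(y_{1t},x_{1t},y_{2,t-k},x_{2,t-k})$ at the indices drawn. Put
$$Y_T^*(\tau)=\sqrt T\big(\hat\rho^*_\tau(k)-\hat\rho_\tau(k)\big)_{k\le p}.$$
Let $E^*$ denote expectation given the data. Let $BL_1$ be the set of 1-Lipschitz functions from $(\ell^\infty(\mathcal T))^p$ to $[-1,1]$.

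**Theorem 2.** *Under (H1)–(H3), if $\gamma\to0$ and $T\gamma\to\infty$, then*
$$\sup_{\phi\in BL_1}|E^*\phi(Y_T^*)-E\phi(Y)|\to0\quad\text{in probability.}$$

This contains Theorem 2(a) of HLOW, which assumes $\sqrt T\gamma\to\infty$ and polynomial decay of $\gamma$.

Like HLOW, we use the result of Politis and Romano (1994, Theorems 1 and 2) for a scalar mean. Suppose that $h_t$ satisfies the hypotheses of (T2), that $\sum_l|l\operatorname{cov}(h_l,h_0)|<\infty$, and that its fourth cumulants are absolutely summable. If $\gamma\to0$ and $n\gamma\to\infty$, then the conditional law of $\sqrt n$ times the difference between the bootstrap mean and the sample mean converges weakly to $N(0,\sigma_h^2)$, in probability.

*Proof.* Let $\mu_t$ be the number of times index $t$ is drawn. Put
$$\mathbb P_T^*h=\frac1n\sum_t\mu_th_t,\qquad \mathbb G_T^*h=\sqrt T(\mathbb P_T^*h-Eh)=\frac{\sqrt T}n\sum_t\mu_t\bar h_t.$$
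Given the arc lengths, $\mu_t$ is a sum of independent Bernoulli variables with total mean one. Its factorial moments are therefore at most one, and $E\mu_t^4\le1+7+6+1=15$. The $\mu_t$ are independent of the data, so Hölder's inequality and Lemma 1 give
$$E(\mathbb G_T^*h)^4\le\frac{15T^2}{n^4}\sum_{t_1,\dots,t_4}|E\bar h_{t_1}\bar h_{t_2}\bar h_{t_3}\bar h_{t_4}|\le C\big(\|h\|_3^4+T^{-1}\|h\|_6^4\big).$$

The proofs of Lemma 2, Lemma 3 and (2) used only two properties of $\mathbb P_T$: this fourth-moment bound, and that it averages over $1\le t\le T$ with nonnegative weights summing to one. They therefore apply to $\mathbb P_T^*$ and the bootstrap estimators, under the joint law of data and resampling. In this case the left side of (10) is exactly zero. Subtracting the two versions of (2) gives, uniformly in $\tau$,
$$Y_T^*=A_T+o_p(1),\qquad A_T(\tau)=\big(\lambda_{\tau,k}^\top(\mathbb G_T^*-\mathbb G_T)\xi_k(\tau)\big)_{k\le p},$$
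and $A_T$ is equicontinuous under the joint law.

Let $h_t$ be a finite linear combination of the variables $\lambda_{\tau,k}^\top\xi_{t,k}(\tau)$. Its covariance at lag $j$ is $O(a_j)$. So is any fourth cumulant whose indices have largest gap $j$. Indeed, cut the fourth moment at that gap, as in Lemma 1. A pairing that does not cross the gap cancels, and every other pairing contains a covariance that is $O(a_j)$. Since $\sum(j+1)^2a_j<\infty$, the result of Politis and Romano applies to $h_t$.

Omitting the first $p$ observations changes the sample mean by $O_p(1/T)$. Apply the Cramér–Wold device with rational coefficients, along almost surely convergent subsequences. It shows that the conditional finite-dimensional laws of $A_T$ converge in probability to those of $Y$.

Finally, let $\pi$ map each point of $\mathcal T$ to a nearest point of a finite $r$-net. For $\phi\in BL_1$,
$$\begin{aligned}|E^*\phi(Y_T^*)-E\phi(Y)|\le{}&E^*\big[2\wedge\|Y_T^*-A_T\circ\pi\|_\infty\big]+|E^*\phi(A_T\circ\pi)-E\phi(Y\circ\pi)|\\&+E\big[2\wedge\|Y\circ\pi-Y\|_\infty\big].\end{aligned}$$
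For fixed $r$, the middle term is $o_p(1)$ uniformly in $\phi$. The expectation of the first term tends to zero as $T\to\infty$ and then $r\to0$, by the expansion and equicontinuity. The last term tends to zero with $r$, because $Y$ is continuous. ∎

## 6. Two omissions in the printed statement

**The constant term.** HLOW invoke a constant term in the proof of their Proposition A5, but do not list it in A1–A5. We used it only to conclude that $e_i=o_p(1)$. Without it, (7) with $w=1$ and (11) give
$$e_i=\mathbb G_TI_i-E\big[f_i(q_i(\tau_i)\mid x_i)\,x_i^\top\big]D_i^{-1}W_i+o_p(1).$$
Expanding the ratio by (12) then adds
$$-\sum_{i=1}^2\left(\frac{\tau_{3-i}}\kappa+\frac{\rho_\tau(k)(1-2\tau_i)}{2\tau_i(1-\tau_i)}\right)e_i$$
to the right side of (2). Weak convergence to a Gaussian process follows as before.

This term cannot be dropped. Let $x_{1t}$ be uniform on $\{1,2\}$, and let $x_{2t}=1$, $y_{1t}=x_{1t}\varepsilon_t$ and $y_{2t}=\varepsilon_t'$. Take the errors standard normal, and all $x_{1t},\varepsilon_t,\varepsilon_t'$ independent. Then A1–A5 hold. With $\psi_i=I_i-\tau_i$, up to a constant,
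$$\kappa\lambda_{\tau,k}^\top\xi_k=\psi_1\psi_2+\tau_2(1-x_1/Ex_1)\psi_1.$$
The extra term cancels the second summand. At $\tau=(\frac12,\frac12)$ the true limiting variance is $1$, whereas the uncorrected formula gives $10/9$.

**The centering.** HLOW's displayed definition of $\xi$ has $x_{it}I_{it}$, while the process $\mathbb W_{i,T}$ in their proof has $x_{it}(I_{it}-\tau_i)$, as here. The two are not interchangeable.

Let $p=1$ and let $(y_{1t},y_{2,t-1},\zeta_t)$ be i.i.d., with $\zeta_t$ a fair sign. Given $\zeta_t$, let the pair have standard normal margins and copula $uv+\zeta_tuv(1-u)(1-v)$. Take $x_{1t}=(1,\zeta_t)^\top$ and $x_{2t}=1$. Again A1–A5 hold. With $\theta=\tau_2(1-\tau_2)(1-2\tau_1)$, we have $D_1^{-1}g_1=(\tau_2,\theta)^\top$ and $D_2^{-1}g_2=\tau_1$. So, up to a constant,
$$\kappa\lambda_{\tau,1}^\top\xi_1=\psi_1\psi_2-\theta\zeta\psi_1.$$
This variable has covariance $\kappa^2$ with $\zeta$. Omitting the centering adds $-\tau_1\theta\zeta$ and a constant to it. That changes the variance of the claimed limit by $-\tau_1\theta/(1-\tau_1)$, which is nonzero unless $\tau_1=\frac12$.

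## References

Andrews, D. W. K. and Pollard, D. (1994). An introduction to functional central limit theorems for dependent stochastic processes. *Int. Stat. Rev.* 62, 119–132.

Bickel, P. J. and Wichura, M. J. (1971). Convergence criteria for multiparameter stochastic processes and some applications. *Ann. Math. Statist.* 42, 1656–1670.

Billingsley, P. (1968). *Convergence of Probability Measures.* Wiley.

Bücher, A. and Kojadinovic, I. (2016). A dependent multiplier bootstrap for the sequential empirical copula process under strong mixing. *Bernoulli* 22, 927–968.

Bühlmann, P. (1993). *The Blockwise Bootstrap in Time Series and Empirical Processes.* Thesis, ETH Zürich.

Chen, K., Galvao, A. F., Rho, S., Vogelsang, T. J. and Yoon, J. (2026). Fixed-smoothing uniform inference for quantile regression. arXiv:2609.05883.

Davydov, Yu. A. (1968). Convergence of distributions generated by stationary stochastic processes. *Theory Probab. Appl.* 13, 691–696.

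Gutenbrunner, C. and Jurečková, J. (1992). Regression rank scores and regression quantiles. *Ann. Statist.* 20, 305–330.

Hagemann, A. (2012). Stochastic equicontinuity in nonlinear time series models. arXiv:1206.2385.

Han, H., Linton, O., Oka, T. and Whang, Y.-J. (2016). The cross-quantilogram: measuring quantile dependence and testing directional predictability between time series. *J. Econometrics* 193, 251–270. arXiv:1402.1937. We refer to the version dated March 14, 2016.

Ibragimov, I. A. (1962). Some limit theorems for stationary processes. *Theory Probab. Appl.* 7, 349–382.

Jurečková, J. (1977). Asymptotic relations of M-estimates and R-estimates in linear regression model. *Ann. Statist.* 5, 464–472.

Koul, H. L. (1992). *Weighted Empiricals and Linear Models.* IMS Lecture Notes 21.

Koul, H. L. and Ossiander, M. (1994). Weak convergence of randomly weighted dependent residual empiricals with applications to autoregression. *Ann. Statist.* 22, 540–562.

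Linton, O. and Whang, Y.-J. (2007). The quantilogram: with an application to evaluating directional predictability. *J. Econometrics* 141, 250–282.

Mohr, M. (2017). A weak convergence result for sequential empirical processes under weak dependence. arXiv:1711.05112.

Politis, D. N. and Romano, J. P. (1994). The stationary bootstrap. *J. Amer. Statist. Assoc.* 89, 1303–1313.

Rio, E. (2000). *Théorie asymptotique des processus aléatoires faiblement dépendants.* Springer.

van der Vaart, A. W. and Wellner, J. A. (1996). *Weak Convergence and Empirical Processes.* Springer.
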